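\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elliptic and Positive Branching Formulas]
{Elliptic and Positive Branching Formulas of Macdonald-Koornwinder Type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an explicit branching formula for Rains' eight-parameter elliptic generalization of the Macdonald-Koornwinder polynomials. A symmetry of this formula yields a new branching formula at the polynomial level. Its terms are all positive for $x\geq 1$, provided $0<q,t<1$ and the four boundary parameters lie in $(-1,1)$ and are not all positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
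The coefficients in the branching rule for the Macdonald polynomials are explicit and positive \cite[Ch.~VI.7]{mac}. The first property leads to a tableau formula, and the second to Markov chains on partitions \cite{bor-cor}. For the Macdonald-Koornwinder polynomials \cite{koo}, the shape of the branching rule was described by Rains \cite{rai:poly}, and its coefficients $P_{\lambda/\mu}(x)$ were computed by van Diejen and Emsiz \cite{die-ems}. Degenerations and the one-column case are treated in \cite{die-ems:hyp,hos-shi}; see \cite{bis-mir-pop} for a recent account.

This note improves the formula of \cite{die-ems} in two directions. First, we lift it to the elliptic biorthogonal functions of Rains \cite{rai:abel,rai:trans}, of which the Macdonald-Koornwinder polynomials are a limit. At that level, \cite{rai:abel} provides a branching rule for the subfamily of interpolation functions, and a quasi-branching rule in which the extra variable is frozen at one of the parameters. In Theorem \ref{ell:thm} the extra variable and all eight parameters are free. Second, we consider positivity. The terms of the formula in \cite{die-ems} have no common sign for $x>0$, and monomial expansions as in \cite{ram-yip,col-gag-ram} do not determine the sign of $P_{\lambda/\mu}(x)$. The elliptic formula turns out to have a Weyl group symmetry of type $D_6$. One of its forms degenerates to the formula of \cite{die-ems}, and another to a sum of positive terms (Theorem \ref{pos:thm}). Positivity requires here that one boundary parameter be nonpositive. This holds for the Macdonald polynomials of types $B$, $C$ and $D$; we do not know whether the restriction is necessary.

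As in \cite{mac,die-ems}, the branching formula is deduced from a Cauchy identity and a Pieri formula. The former is due to Rains. For the latter we construct a difference operator modeled on those of van Diejen \cite{die:int,die:prop}. The idea of controlling such operators through their residues is taken from \cite{rai:daha}.

Section \ref{sec2} collects the known results that we use. The two formulas are stated in Section \ref{sec3} and proved in Sections \ref{sec4} and \ref{sec5}.

\section{Preliminaries}\label{sec2}
\subsection{Notation}
Let $\Lambda_n$ be the set of partitions with at most $n$ parts. We write $\lambda'$ for the conjugate of $\lambda$, and $(m^n-\mu)_j=m-\mu_{n+1-j}$ for $\mu$ inside the rectangle $m^n$. With the usual $q$-Pochhammer symbols and $|p|<1$, put
\[
[z]:=z^{-1/2}(z,p/z;p)_\infty,\qquad \langle z;x\rangle:=[zx][z/x],
\]
so that $[1/z]=-[z]$ and $[pz]=-p^{-1/2}z^{-1}[z]$. At $p=0$ one has $\langle z;x\rangle=z+z^{-1}-x-x^{-1}$. Half-integral powers are fixed by choosing logarithms of all variables and parameters, and relations between parameters are imposed on these logarithms. Several arguments, or an exponent $\pm$, indicate a product. Parameters are generic unless stated otherwise.

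To $\mathbf{t}=(t_0,t_1,t_2,t_3)$ we attach $\sigma:=t_0t_1t_2t_3$ and $\mathbf{s}=(s_0,s_1,s_2,s_3)$, where
\[
s_0^2=\sigma/t,\qquad s_0s_l=t_0t_l\quad (l=1,2,3).
\]
Then $s_0s_1s_2s_3=tt_0^2$, and $\mathbf{t}\mapsto\mathbf{s}$ is an involution. We shall use the functions
\[
v(z):=\frac{[qz]}{[z]},\qquad \zeta(z):=v(z)\,v(1/tz),\qquad g_c(z):=\frac{[tcz]}{[c/z]},
\]
which are single-valued in $z$. For $\delta\in\{-1,0,1\}^d$ we always write $I=\{i\mid\delta_i\neq0\}$, $L=\{i\mid \delta_i=0\}$ and $k=|L|$, and we set
\[
Z_\delta(\xi_1,\ldots,\xi_d):=\prod_{\substack{i,j\in I\\ i<j}}\zeta(\xi_i^{\delta_i}\xi_j^{\delta_j})\prod_{i\in I,\,j\in L}v(\xi_i^{\delta_i}\xi_j^{\pm}).
\]

For $\lambda\in\Lambda_{n+1}$ and $\mu\in\Lambda_n$, let $\mu\preceq\lambda$ mean that $\mu\subset\lambda$ and that $\lambda/\mu$ has at most two boxes in each column. Given such a pair and any $m\geq\lambda_1$, define
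\begin{equation}\label{columns}
\epsilon_i:=\lambda_i'-\mu_i'-1,\qquad y_i:=q^{i-1}t^{n+1-\lambda_i'},\qquad \eta_i:=s_0y_i\qquad(i=1,\ldots,m).
\end{equation}
The set $K:=\{i\mid\epsilon_i=0\}$ labels the columns of $\lambda/\mu$ with exactly one box. We put $d:=|K|$ and $\eta_K:=(\eta_i)_{i\in K}$.

\subsection{Macdonald-Koornwinder branching polynomials \cite{die-ems}}
In this subsection $p=0$. The monic Macdonald-Koornwinder polynomials $P_\lambda=P_\lambda(\,\cdot\,;q,t,\mathbf{t})$ are symmetric in $t_0,\ldots,t_3$. By \cite[Thm.~1 and Rem.~2]{die-ems},
\[
P_\lambda(z_1,\ldots,z_n,x)=\sum_{\mu\in\Lambda_n,\ \mu\preceq\lambda}P_\mu(z_1,\ldots,z_n)P_{\lambda/\mu}(x)
\]
with
\begin{equation}\label{old}
P_{\lambda/\mu}(x)=B_{\lambda/\mu}\sum_{\delta\in\{-1,0,1\}^K}Z_\delta(\eta_K)\prod_{i\in I}A_0(\eta_i^{\delta_i})\prod_{0\leq r<k}\langle x;t_0q^r\rangle .
\end{equation}
Here $A_0(z):=[s_0z,s_1z,s_2z,s_3z]/[z^2,tz^2]$ and
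\begin{equation}\label{B}
B_{\lambda/\mu}=\prod_{i:\,\epsilon_i=1}A_0(\eta_i)A_0(1/t\eta_i)\prod_{1\leq j<i\leq m}\zeta_{\epsilon_i-\epsilon_j}(\eta_i/\eta_j)\,\zeta_{\epsilon_i+\epsilon_j}(\eta_i\eta_j),
\end{equation}
where $\zeta_1(z)=\zeta(z)$, $\zeta_2(z)=\zeta(z)\zeta(tz)$, and $\zeta_r=1$ for $r\leq0$.

In \cite{die-ems} the leading coefficient $B_{\lambda/\mu}$ is written as a quotient of two principal specializations times a product $V$, attached to the step from $(t^{\epsilon_i}\eta_i)_i$ to $\eta$. To obtain \eqref{B}, compare the factors belonging to each of $\eta_i$, $\eta_i/\eta_j$ and $\eta_i\eta_j$ ($j<i$). They cancel if the step raises the power of $t$ in that quantity, and they combine into the factors of \eqref{B} if it lowers it.

\subsection{Elliptic biorthogonal functions \cite{rai:abel,rai:trans}}\label{rains}
Let $0<|p|<1$. In the notation of \cite[Sec.~5]{rai:abel} and \cite[Sec.~3]{bul-rai}, we set for $\lambda\in\Lambda_n$
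\[
R_\lambda(z_1,\ldots,z_n;q,t,\mathbf{t},u):=\tilde R^{(n)}_\lambda\Bigl(z;t_0{:}t_1,t_2,pt_3;u,\frac{q}{t^{2n-2}\sigma u};q,t;p\Bigr).
\]
This function is invariant under the group $W$ of permutations and inversions of the $z_j$. It is elliptic (i.e.\ invariant under multiplication by $p$) in each $z_j$ and each $t_l$, and it equals $1$ at $z_j=t_0t^{j-1}$.

We need the remaining properties in $m$ variables and with $q,t$ interchanged. For $\kappa\in\Lambda_m$ let
\[
S_\kappa(\xi;\mathbf{t},u):=R_\kappa(\xi_1,\ldots,\xi_m;t,q,\mathbf{t},u),\qquad
\Pi_N(\xi;u):=\prod_{j=1}^m\prod_{r=1}^N\langle ut^{-r};\xi_j\rangle ,
\]
and let $\rho_\kappa$ be the vector with components $\rho_{\kappa,j}=q^{m-j}t^{\kappa_j}$. Let $\Theta_N$ be the space of $W$-invariant holomorphic functions on $(\mathbb{C}^*)^m$ that acquire the factor $(p\xi_j^2)^{-N}$ under $\xi_j\to p\xi_j$. For a list $\mathbf{c}=(c_0,c_1,\ldots)$ put $\chi_{\mathbf{c}}(z):=\prod_l[c_lz]/[tz/c_l]$ and, with $\tau=c_0\rho_0$,
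\[
\Delta_\alpha(\mathbf{c}):=\prod_{j}\Biggl(\frac{[t^{2\alpha_j}\tau_j^2]}{[\tau_j^2]}\prod_{0\leq r<\alpha_j}\chi_{\mathbf{c}}(t^r\tau_j)\Biggr)
\prod_{\substack{i<j\\ e=\pm1}}\ \prod_{0\leq r<\alpha_i+e\alpha_j}\frac{v(t^r\tau_i\tau_j^{e})}{v(t^{-r-1}\tau_i^{-1}\tau_j^{-e})}.
\]
The following results are from \cite[Secs.~3 and 5]{rai:abel}; see also \cite{bul-rai} and \cite[Sec.~1.4]{ros-war}.

\smallskip
(i) \emph{Triangularity.} The functions $\Pi_N(\xi;u)S_\kappa(\xi;\mathbf{t},u)$, $\kappa\subset N^m$, form a basis of $\Theta_N$. For $\nu\subset N^m$, the value at $\xi=q^{1-m}u^{-1}\rho_\nu$ is zero if $\nu\not\subset\kappa$ and nonzero if $\nu=\kappa$.

(ii) \emph{Discrete biorthogonality.} Suppose that $q^{m-1}t_0t_1=t^{-N}$. Put $u^*:=t/(q^{2m-2}\sigma u)$ and
\[
(f,g)_u:=\sum_{\alpha\subset N^m}\Delta_\alpha(\mathbf{t},u,u^*)f(t_0\rho_\alpha)g(t_0\rho_\alpha).
\]
For $\kappa,\nu\subset N^m$, the pairing $(S_\kappa(\,\cdot\,;\mathbf{t},u),S_\nu(\,\cdot\,;\mathbf{t},u^*))_u$ is nonzero iff $\kappa=\nu$.

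(iii) \emph{Evaluation symmetry.} $S_\kappa(t_0\rho_\alpha;\mathbf{t},u)=S_\alpha(s_0\rho_\kappa;\mathbf{s},us_0/t_0)$.

(iv) \emph{Cauchy identity.} Put $u_n:=ut^nq^{-m}$ and $\pi(z):=\prod_{r=1}^m\langle uq^{-r};z\rangle$. There are nonzero constants $C^n_\mu$ such that
\[
\frac{\prod_{i=1}^m\prod_{j=1}^n\langle\xi_i;z_j\rangle}{\Pi_n(\xi;u_n)\prod_{j=1}^n\pi(z_j)}=\sum_{\mu\subset m^n}C^n_\mu\,R_\mu(z;q,t,\mathbf{t},u)\,S_{n^m-\mu'}(\xi;\mathbf{t},u_n).
\]

\section{Branching formulas}\label{sec3}
Let $\mathbf{a}=(a_0,\ldots,a_5)$ and $\gamma$ satisfy
\begin{equation}\label{balance}
\gamma^2a_0a_1\cdots a_5=t.
\end{equation}
Put $\phi_{\mathbf{a}}(z):=[a_0z,\ldots,a_5z]$ and $A(z):=\phi_{\mathbf{a}}(z)/[z^2,tz^2]$, and define
\begin{multline}\label{U}
U(\xi_1,\ldots,\xi_d;\mathbf{a},\gamma):=\\
\sum_{\delta\in\{-1,0,1\}^d}(-1)^{|I|}Z_\delta(\xi)\,
\frac{\prod_{0\leq r<k}\phi_{\mathbf{a}}(\gamma q^{-r})}{\prod_{j\in L}\langle\gamma q^{1-k};\xi_j\rangle}
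\prod_{i\in I}A(\xi_i^{\delta_i})\,g_{\gamma q^{-k}}(\xi_i^{\delta_i}),
\end{multline}
with $U=1$ for $d=0$. For $\epsilon\in\{-1,0,1\}^m$ write $K=\{j\mid\epsilon_j=0\}$, let $J$ be its complement, and put $\tilde\xi_j=\xi_j^{\epsilon_j}$. Given a function $\phi$ and a number $b$, let
\begin{multline}\label{V}
V_\epsilon(\xi;\phi,b):=\prod_{j\in J}\frac{\phi(\tilde\xi_j)\,[b\tilde\xi_j,tb\tilde\xi_j]}{[\tilde\xi_j^2,t\tilde\xi_j^2]}\prod_{j\in K}\langle b;\xi_j\rangle\\
\times\prod_{\substack{i,j\in J\\ i<j}}v(\tilde\xi_i\tilde\xi_j)\,v(t\tilde\xi_i\tilde\xi_j)\prod_{i\in J,\,j\in K}v(\tilde\xi_i\xi_j^{\pm}).
\end{multline}

\begin{theorem}[Elliptic Branching Formula]\label{ell:thm}
For $n\geq0$, $\lambda\in\Lambda_{n+1}$ and $m\geq\lambda_1$,
\begin{subequations}
\begin{equation}\label{branch}
R_\lambda(z_1,\ldots,z_n,x;q,t,\mathbf{t},u)=\sum_{\substack{\mu\in\Lambda_n\\ \mu\preceq\lambda}}R_\mu(z_1,\ldots,z_n;q,t,\mathbf{t},u)\,R_{\lambda/\mu}(x),
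\end{equation}
where, with $\epsilon$ and $\eta$ as in \eqref{columns},
\begin{multline}\label{coef}
R_{\lambda/\mu}(x)=\frac{V_\epsilon(\eta;\psi,b')\,U(\eta_K;\mathbf{a},\gamma)}{\prod_{r=1}^m\langle uq^{-r};x\rangle}\\
\times\prod_{r=0}^{m-1}\frac{[t_0t^nq^{r+1}/u]}{[t^{n+1}q^r,\,t_0t_1t^nq^r,\,t_0t_2t^nq^r,\,t_0t_3t^nq^r,\,ut_1t_2t_3t^nq^{r-1}]}
\end{multline}
\end{subequations}
and
\begin{gather*}
\gamma=\frac{ut^ns_0}{qt_0},\qquad
\mathbf{a}=\Bigl(s_0,s_1,s_2,s_3,\frac{x}{\gamma t_0},\frac{1}{x\gamma t_0}\Bigr),\qquad
b'=\frac{1}{s_0q^{m-1}t^{n+1}},\\
\psi(z)=[s_0z,\,tz/s_1,\,tz/s_2,\,tz/s_3]\,\langle t\gamma t_0z;x\rangle\,\frac{[t^nz/\gamma]}{[t^{1-n}\gamma z]}.
\end{gather*}
\end{theorem}

Think of $\delta\in\{-1,0,1\}^K$ as a filling of the one-box columns of $\lambda/\mu$; within a row these boxes are consecutive. Call $\delta$ \emph{admissible} if it increases weakly along rows and has no entry $-1$ in row $n+1$. Only admissible fillings contribute to $U(\eta_K;\mathbf{a},\gamma)$ when $a_0=s_0$. Indeed, a descent within a row produces a factor $v(1/q)=0$ in $Z_\delta$. If there is no descent, an entry $-1$ in row $n+1$ forces $\delta_1=-1$, which produces the factor $A(1/s_0)=0$. Thus \eqref{coef} is at most a $(2n+1)$-fold sum of completely factorized terms.

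For $p=0$ and $u\to\infty$ the functions $R_\lambda$ become multiples of $P_\lambda$ (cf.\ \cite[Sec.~8]{rai:abel}), and the sum $U$ turns term by term into the sum in \eqref{old}; see Section \ref{sec5}. Applying a symmetry of $U$ before taking this limit gives a different formula. To state it, put $\omega:=t_0t_1t_2$ and
\begin{align*}
f_{1}(y,w)&:=\frac{(1-\sigma y/t)(1-t_0t_1y)(1-t_0t_2y)(1-t_1t_2y)(1-t_3wy)}{(1-\sigma y^2/t)(1-\sigma y^2)(w-\omega y)},\\
f_{0}(y,w)&:=\frac{y}{(1-qt_3wy/t)(1-\omega y/(qw))},\\
f_{-1}(y,w)&:=\frac{(1-y)(1-t_0t_3y/t)(1-t_1t_3y/t)(1-t_2t_3y/t)(w-\omega y/t)}{(1-\sigma y^2/t)(1-\sigma y^2/t^2)(1-t_3wy/t)}.
\end{align*}

\begin{theorem}[Positive Branching Formula]\label{pos:thm}
Let $p=0$, $\lambda\in\Lambda_{n+1}$, $\mu\in\Lambda_n$ and $\mu\preceq\lambda$.

{\rm (a)} As rational functions of $x$ and the parameters,
\begin{subequations}
\begin{equation}\label{new}
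P_{\lambda/\mu}(x)=B_{\lambda/\mu}\sum_{\delta\ \mathrm{admissible}}T_\delta(x),
\end{equation}
where
\begin{equation}\label{T}
T_\delta(x):=x^kq^{-\binom k2}\Bigl(\frac{t_0}{x},\frac{t_1}{x},\frac{t_2}{x},\frac{q^{1-k}t_3x}{t};q\Bigr)_{\!k}\,Z_\delta(\eta_K)\prod_{i\in K}f_{\delta_i}(y_i,q^{-k}x).
\end{equation}
\end{subequations}

{\rm (b)} Let $0<q,t<1$ and $t_3\leq0$. Let $t_0,t_1,t_2$ be real, except possibly for one complex conjugate pair, and assume that each real product $t_lt_{l'}$ with $0\leq l<l'\leq3$ is less than $1$. Let $x_0$ be the largest of $1$ and the real $t_l$. Then $B_{\lambda/\mu}>0$, and $T_\delta(x)>0$ for all admissible $\delta$ and all $x>x_0$. Moreover,
\[
P_{\lambda/\mu}(x)>0\qquad\text{whenever}\quad x+x^{-1}\geq x_0+x_0^{-1}.
\]
In particular, if no real $t_l$ exceeds $1$, then $P_{\lambda/\mu}(x)>0$ for all $x>0$.
\end{theorem}

Iteration gives the following consequence.

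\begin{corollary}[Tableau Formulas]
For $\lambda\in\Lambda_n$,
\[
R_\lambda(z_1,\ldots,z_n)=\sum\prod_{i=1}^nR_{\mu^{(i)}/\mu^{(i-1)}}(z_i),
\]
summed over the chains $0=\mu^{(0)}\preceq\cdots\preceq\mu^{(n)}=\lambda$ with $\mu^{(i)}\in\Lambda_i$. Under the hypotheses of Theorem \ref{pos:thm}(b), and for $z_i+z_i^{-1}\geq x_0+x_0^{-1}$, one has $P_\lambda(z_1,\ldots,z_n)>0$, and
\[
P_\lambda(z_1,\ldots,z_n)^{-1}\prod_{i=1}^nP_{\mu^{(i)}/\mu^{(i-1)}}(z_i)
\]
is a probability distribution giving positive mass to each of these chains.
\end{corollary}

\begin{remark}
The range of $x$ in Theorem \ref{pos:thm}(b) is optimal. For $n=0$ the branching polynomials are the Askey-Wilson polynomials. Their zeros accumulate at $x_0+x_0^{-1}$, the right endpoint of the support of the orthogonality measure \cite{ask-wil}.
\end{remark}

\begin{remark}
After reordering, the hypotheses hold with $x_0=1$ when $\mathbf{t}$ is one of
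\[
(\pm s^{1/2},\pm q^{1/2}),\qquad(\pm s^{1/2},\pm(qs)^{1/2}),\qquad(-1,-q^{1/2},s,sq^{1/2}),
\]
with $0\leq s\leq1$. These give Macdonald polynomials of types $C$ and $B$ (see \cite{lee-rai-war}), and for $s=1$ the $W$-invariant combinations of those of type $D$.
\end{remark}

\begin{remark}
Let $t_3=0$ and $t\to0$. Then $f_0(y_i,w)\to0$ outside row $n+1$, while all other factors stay finite. The surviving fillings correspond to the $\nu\in\Lambda_{n+1}$ for which $\lambda/\nu$ and $\nu/\mu$ are horizontal strips. In this $q$-Whittaker limit, $P_\lambda$ is therefore a sum with one factorized term for each symplectic Gelfand-Tsetlin pattern. Sums over such patterns are studied in \cite{nte}.
\end{remark}

\begin{remark}
By the symmetry in $\mathbf{t}$, the only real parameters in $(-1,1)^4$ that escape Theorem \ref{pos:thm}(b) are those with all $t_l>0$. In that case the proof works only for $1\leq x<tq^{d-1}/t_3$. We expect that $P_{\lambda/\mu}(x)>0$ still holds for all $x>0$, and likewise for two complex conjugate pairs in the unit disc, but we have not proved this.
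\end{remark}

\section{Proof of the elliptic branching formula}\label{sec4}
\subsection{Poles and symmetry of $U$}
From the definitions and \eqref{balance},
\begin{equation}\label{quasi}
v(pz)=q^{-1}v(z),\qquad g_c(pz)=\frac{g_c(z)}{tc^2},\qquad A(pz)=pt\gamma^2z^2A(z).
\end{equation}
Hence $\zeta$ is elliptic. We also have $g_c(z)g_c(1/tz)=1$ and, for $e\in\{0,1\}$,
\begin{equation}\label{half}
g_c(z)=t^{-1/2}z^{-1}(-z/c)^e\qquad\text{if }tz^2=p^e .
\end{equation}
Below, $\equiv$ means that the difference of the two sides is regular at the generic points of the divisor in question.

\begin{lemma}\label{U:lem}
The function $U$ is $W$-invariant and acquires the factor $p\xi_j^2$ under $\xi_j\to p\xi_j$. Its poles are at most simple and lie on the images, under $W$ and these shifts, of the divisors $t\xi_1^2=p^e$ $(e=0,1)$ and $t\xi_1\xi_2=1$. Along these divisors, respectively,
\begin{subequations}
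\begin{align}
U(\xi)&\equiv-q^{e(d-1)}A(\xi_1)g_\gamma(\xi_1)\,U(\xi_2,\ldots,\xi_d)\prod_{j>1}v(\xi_1\xi_j^\pm),\label{res1}\\
U(\xi)&\equiv A(\xi_1)A(\xi_2)\zeta(\xi_1\xi_2)\,U(\xi_3,\ldots,\xi_d)\prod_{j>2}v(\xi_1\xi_j^\pm)v(\xi_2\xi_j^\pm).\label{res2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
The group $W$ permutes the terms of \eqref{U}. By \eqref{quasi}, each term has the stated multiplier. For $j\in I$ it arises as $pt\gamma^2\xi_j^2\cdot(t\gamma^2q^{-2k})^{-1}\cdot q^{-2k}$, and for $j\in L$ it comes from the denominator $\langle\gamma q^{1-k};\xi_j\rangle$.

All poles of the terms are simple. There is no pole of $U$ on $\xi_i^2\in p^{\mathbb{Z}}$ or $\xi_i\xi_j^{\pm1}\in p^{\mathbb{Z}}$, because the $W$-invariant elliptic function $U\prod_j\langle c;\xi_j\rangle$ cannot have a simple pole along the fixed locus of a reflection.

Next consider $\xi_1=c$ with $c=\gamma q^{-r}$. The singular terms have exactly $r$ zeros among $\delta_2,\ldots,\delta_d$, and $\delta_1\in\{1,0\}$. Pair the two terms that differ only in $\delta_1$. Their factors involving the other variables agree at $\xi_1=c$, since
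\[
\zeta(cz)g_c(z)=v(zc^\pm)g_{c/q}(z),\qquad \frac{v(cz^\pm)}{\langle qc;z\rangle}=\frac1{\langle c;z\rangle}.
\]
What remains is $-A(\xi_1)g_c(\xi_1)+\phi_{\mathbf{a}}(c)/\langle c;\xi_1\rangle$, which is regular at $\xi_1=c$. This leaves only the poles listed in the lemma.

On $t\xi_1^2=p^e$ only the terms with $\delta_1=1$ are singular. There $\zeta(\xi_1z)=q^ev(\xi_1z^\pm)$ and $g_{\gamma q^{-k}}(\xi_1)=q^{ek}g_\gamma(\xi_1)$, which gives \eqref{res1}. On $t\xi_1\xi_2=1$ only the terms with $\delta_1=\delta_2=1$ are singular. There $g_c(\xi_1)g_c(\xi_2)=1$ and $\zeta(\xi_1z)\zeta(\xi_2z)=v(\xi_1z^\pm)v(\xi_2z^\pm)$, which gives \eqref{res2}.
\end{proof}

\begin{proposition}[$D_6$ Symmetry]\label{sym:prp}
For $l\neq l'$, the function $U(\xi;\mathbf{a},\gamma)$ is invariant under the reflection
\begin{equation}\label{flip}
(a_l,a_{l'},\gamma)\mapsto(t/a_l,\ t/a_{l'},\ \gamma a_la_{l'}/t).
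\end{equation}
\end{proposition}

\begin{proof}
On $tz^2=p^e$, the reflection multiplies $\phi_{\mathbf{a}}(z)$ by $(a_la_{l'}/t)^e$, and by \eqref{half} it divides $g_\gamma(z)$ by the same number. It also preserves $\phi_{\mathbf{a}}(z)\phi_{\mathbf{a}}(1/tz)$. By induction on $d$, it therefore preserves the polar parts \eqref{res1} and \eqref{res2}. The difference $D$ between $U$ and its image is thus holomorphic. For $d\geq1$, the product $\langle c;\xi_1\rangle D$ is elliptic and holomorphic in $\xi_1$ and vanishes at $\xi_1=c$. Hence $D=0$.
\end{proof}

\subsection{A difference operator}
With $b:=q^{1-m}\gamma$ and $t^\epsilon\xi:=(t^{\epsilon_j}\xi_j)_j$, define
\[
(H_Nf)(\xi):=\sum_{\epsilon\in\{-1,0,1\}^m}V_\epsilon(\xi;\phi_{\mathbf{a}},bt^{-N})\,U(\xi_K;\mathbf{a},\gamma)\,f(t^\epsilon\xi),\qquad H:=H_0 .
\]
Cancelling factors in $\Pi_N(\xi;b)/\Pi_N(t^\epsilon\xi;tb)$ shows that
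\begin{equation}\label{conj}
H_N\bigl(\Pi_N(\,\cdot\,;tb)f\bigr)=\Pi_N(\,\cdot\,;b)\,Hf .
\end{equation}
At a point $\xi=c\rho_\alpha$ with $\alpha\in\Lambda_m$ and $c^2\notin p^{\mathbb{Z}}q^{\mathbb{Z}}t^{\mathbb{Z}}$, the coefficients of $H_N$ are regular by Lemma \ref{U:lem}. Moreover,
\begin{equation}\label{vanish}
V_\epsilon(c\rho_\alpha;\phi,b)=0\quad\text{unless }\alpha+\epsilon\text{ is weakly decreasing},
\end{equation}
since an ascent produces the factor $v(1/q)$.

\begin{lemma}\label{H:lem}
The operator $H_N$ preserves $\Theta_N$, and $H1=\prod_{r=0}^{m-1}\phi_{\mathbf{a}}(\gamma q^{-r})$.
\end{lemma}

\begin{proof}
Let $f\in\Theta_N$. The coefficients of $H$ are elliptic by \eqref{quasi} and Lemma \ref{U:lem}, so \eqref{conj} shows that $H_Nf$ has the right multipliers. It is also $W$-invariant. As in Lemma \ref{U:lem}, only the divisors $t\xi_1^2=p^e$ and $t\xi_1\xi_2=1$ need to be examined.

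On $t\xi_1^2=p^e$, pair the terms with $\epsilon_1=1$ and $\epsilon_1=0$ that agree otherwise. Let $r$ be the number of zeros among $\epsilon_2,\ldots,\epsilon_m$. On this divisor $f(t\xi_1,\ldots)=t^{-eN}f(\xi_1,\ldots)$ and $v(t\xi_1z)=q^{-e}v(z/\xi_1)$. By \eqref{res1} and \eqref{half}, the ratio of the two residues is
\[
-\frac{g_{bt^{-N}}(\xi_1)\,q^{-e(m-1-r)}\,t^{-eN}}{q^{er}g_\gamma(\xi_1)}=-1 .
\]

On $t\xi_1\xi_2=1$, pair $(\epsilon_1,\epsilon_2)=(1,1)$ with $(0,0)$. Here $t\xi_1=1/\xi_2$ and $t\xi_2=1/\xi_1$. After inserting \eqref{res2}, all factors of the two terms agree on the divisor, except for $v(t\xi_1\xi_2)$ in the first and $v(1/t\xi_1\xi_2)$ in the second. Their residues cancel. Hence $H_Nf\in\Theta_N$.

In particular, $H1$ is constant. At $\xi_j=bq^{j-1}$, the coefficient $V_\epsilon$ vanishes if $\epsilon_1\neq1$ or if some $\epsilon_j>\epsilon_{j+1}$. The remaining term $\epsilon=(1,\ldots,1)$ telescopes to $\prod_j\phi_{\mathbf{a}}(bq^{j-1})$.
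\end{proof}

The next lemma transposes the coefficients $V_\epsilon$. In it, $b$ and $b'$ are arbitrary.

\begin{lemma}\label{adj:lem}
Let $\phi'(z):=\phi(1/tz)\chi_{\mathbf{c}}(z)$ and $h(z):=\langle b;z\rangle/\langle b';z\rangle$. If $\alpha$ and $\beta=\alpha+\epsilon$ lie in $\Lambda_m$, then
\[
\Delta_\alpha(\mathbf{c},b,tb')\,V_\epsilon(c_0\rho_\alpha;\phi,b)=h_0\,\Delta_\beta(\mathbf{c},tb,b')\,V_{-\epsilon}(c_0\rho_\beta;\phi',b'),
\]
where $h_0:=\prod_jh(c_0q^{m-j})$.
\end{lemma}

\begin{proof}
Put $\xi=c_0\rho_\alpha$. Since $h(tz)/h(z)=\chi_{(tb,b')}(z)/\chi_{(b,tb')}(z)$, we have
\[
h_0\Delta_\beta(\mathbf{c},tb,b')=\Delta_\beta(\mathbf{c},b,tb')\prod_jh(t^{\epsilon_j}\xi_j).
\]
Consider a step $X\to tX$ of one of the quantities $\xi_i\xi_j^{\pm1}$. It contributes $v(X)$ to $V_\epsilon$, $v(1/tX)$ to $V_{-\epsilon}$, and their quotient to $\Delta_\beta/\Delta_\alpha$. So these factors match, and the same holds for reverse steps. The denominators $[\tilde\xi_j^2,t\tilde\xi_j^2]$ are matched by the first factor of $\Delta$. For $j\in K$ it remains to note that $\langle b;z\rangle=h(z)\langle b';z\rangle$. For $j\in J$ and $z=\tilde\xi_j$ it remains to note that
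\[
\phi(z)[bz,tbz]=\chi_{(\mathbf{c},b,tb')}(z)\,h(tz)\,\phi'(1/tz)\,[b'/tz,b'/z],
\]
which follows from $\chi_{\mathbf{c}}(z)\chi_{\mathbf{c}}(1/tz)=1$.
\end{proof}

\subsection{Difference equation and Pieri formula}

\begin{proposition}\label{eig:prp}
For $\gamma=q^{m-1}u/t$ and $\mathbf{a}=(\mathbf{t},\,x/(\gamma s_0),\,1/(x\gamma s_0))$,
\[
HS_\kappa(\,\cdot\,;\mathbf{t},u)=e_\kappa\prod_{j=1}^m\langle s_0\rho_{\kappa,j};x\rangle\;S_\kappa(\,\cdot\,;\mathbf{t},u/t),
\]
where the constant $e_\kappa$ does not depend on $x$.
\end{proposition}

\begin{proof}
Here $b=u/t$. Choose $N\geq\kappa_1$, and let $\mathcal{F}_\kappa(u)$ be the span of the $S_\nu(\,\cdot\,;\mathbf{t},u)$ with $\nu\subset\kappa$. By (i), it consists of those $f$ for which $F=\Pi_N(\,\cdot\,;u)f$ lies in $\Theta_N$ and vanishes at $q^{1-m}u^{-1}\rho_\nu$ for all $\nu\subset N^m$ with $\nu\not\subset\kappa$. In particular, it does not depend on $\mathbf{t}$.

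The corresponding points for $u/t$ are $\xi=\gamma^{-1}\rho_\nu$. At such a point, $H_NF$ is a combination of the values $F(q^{1-m}u^{-1}\rho_{\tilde\nu})$ with $\tilde\nu_j=\nu_j+1+\epsilon_j\geq\nu_j$. Only partitions $\tilde\nu\subset N^m$ contribute, by \eqref{vanish} and because $bt^{-N}\xi_1=t^{\nu_1-N}$. Together with \eqref{conj} and Lemma \ref{H:lem}, this gives
\begin{equation}\label{tri}
H\mathcal{F}_\kappa(u)\subset\mathcal{F}_\kappa(u/t).
\end{equation}
For $\nu=\kappa$ only $\epsilon=(-1,\ldots,-1)$ contributes. Its coefficient depends on $x$ only through the factor $\prod_j\langle s_0\rho_{\kappa,j};x\rangle$. It therefore suffices to show that $HS_\kappa(\,\cdot\,;\mathbf{t},u)$ is proportional to $S_\kappa(\,\cdot\,;\mathbf{t},u/t)$.

Suppose first that $q^{m-1}t_0t_1=t^{-N}$. By (ii), the $S_\nu$ with $\nu\subset\kappa$ remain linearly independent, so they still span $\mathcal{F}_\kappa$. Apply Lemma \ref{adj:lem} with $\phi=\phi_{\mathbf{a}}$, $\mathbf{c}=\mathbf{t}$ and $b'=u^*$. Then $\phi'=\phi_{\mathbf{a}'}$ with $\mathbf{a}'=(\mathbf{t},t/a_4,t/a_5)$, and the reflection \eqref{flip} in $a_4,a_5$ sends $\gamma$ to $\gamma'=q^{m-1}u^*$. The operator $H'$ with parameters $(\mathbf{a}',\gamma')$ is thus $H$ with $u$ replaced by $tu^*$. By Proposition \ref{sym:prp}, it involves the same function $U$ as $H$. Neither operator leads out of the grid $\{t_0\rho_\alpha\mid\alpha\subset N^m\}$, by \eqref{vanish} and because $\phi$ and $\phi'$ vanish at $1/t_0$ and $1/t_1$. Hence
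\[
(Hf,g)_{u/t}=h_0\,(f,H'g)_u .
\]
Take $f=S_\kappa(\,\cdot\,;\mathbf{t},u)$ and $g=S_\nu(\,\cdot\,;\mathbf{t},tu^*)$ with $\nu\subsetneq\kappa$. Then $H'g\in\mathcal{F}_\nu(u^*)$ by \eqref{tri}, so the right side vanishes by (ii). By (ii) and \eqref{tri} again, the proportionality follows.

Now fix generic $t_0,t_2,t_3,u,a_4$ and vary $t_1$, with $a_5$ determined by \eqref{balance}. Each term of $H$ contains exactly $m$ factors $\phi_{\mathbf{a}}$, so $t_1\to pt_1$ multiplies $H$ by the scalar $(a_5/(pt_1))^m$. Evaluate the quotient $HS_\kappa(\,\cdot\,;\mathbf{t},u)/S_\kappa(\,\cdot\,;\mathbf{t},u/t)$ at two generic points. The difference of the two values is a meromorphic function of $t_1$ whose zero set is invariant under $t_1\to pt_1$. It vanishes at $t_1=q^{1-m}t^{-N}/t_0$ for all $N\geq\kappa_1$. These points are distinct modulo $p^{\mathbb{Z}}$, so the difference vanishes identically.
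\end{proof}

\begin{proposition}[Pieri Formula]\label{pieri:prp}
For $\gamma=q^{m-1}us_0/(tt_0)$, $\mathbf{a}=(\mathbf{s},\,x/(\gamma t_0),\,1/(x\gamma t_0))$ and $\alpha\in\Lambda_m$,
\begin{multline*}
E\prod_{j=1}^m\frac{\langle\xi_j;x\rangle}{\langle u/t;\xi_j\rangle}\,S_\alpha(\xi;\mathbf{t},u/t)=\\
\sum_{\substack{\epsilon\in\{-1,0,1\}^m\\ \alpha+\epsilon\in\Lambda_m}}V_\epsilon(s_0\rho_\alpha;\phi_{\mathbf{a}},q^{1-m}\gamma)\,U((s_0\rho_\alpha)_K;\mathbf{a},\gamma)\,S_{\alpha+\epsilon}(\xi;\mathbf{t},u),
\end{multline*}
where $E=\prod_{r=0}^{m-1}\bigl(\langle u/t;t_0q^r\rangle\prod_{l=0}^3[s_l\gamma q^{-r}]\bigr)$.
\end{proposition}

\begin{proof}
Denote the right side by $G_\alpha(\xi)$. Apply Proposition \ref{eig:prp} with $(\mathbf{s},us_0/t_0)$ in place of $(\mathbf{t},u)$, and evaluate at $s_0\rho_\alpha$. The terms with $\alpha+\epsilon\notin\Lambda_m$ vanish, by \eqref{vanish} and because $\phi_{\mathbf{a}}(1/s_0)=0$. By (iii) we obtain
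\[
G_\alpha(\xi)=e_\kappa\prod_j\langle\xi_j;x\rangle\,S_\alpha(\xi;\mathbf{t},u/t)\qquad\text{at }\xi=t_0\rho_\kappa .
\]
These points are Zariski dense in $(\mathbb{C}^*/p^{\mathbb{Z}})^m$. Hence $G_\alpha=G_0\,S_\alpha(\,\cdot\,;\mathbf{t},u/t)$, and the elliptic function $G_0(\xi)\Pi_1(\xi;u)/\prod_j\langle\xi_j;x\rangle$ does not depend on $x$. By (i), its poles can only lie on $\xi_j\in x^{\pm1}p^{\mathbb{Z}}$. So it has no poles and is constant. At $\xi=t_0\rho_0$ we have $G_0=H1$, and Lemma \ref{H:lem} shows that the constant is $E$.
\end{proof}

\subsection{Proof of Theorem \ref{ell:thm}}
Fix $m$. For $\mu\subset m^n$ and $\lambda\subset m^{n+1}$, put $\alpha=n^m-\mu'$ and $\beta=(n+1)^m-\lambda'$. After reversing the order of the components, $s_0\rho_\beta$ and $\alpha-\beta$ are the vectors $\eta$ and $\epsilon$ of \eqref{columns}. In particular, $\alpha-\beta\in\{-1,0,1\}^m$ iff $\mu\preceq\lambda$.

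The left side of (iv) for the variables $z_1,\ldots,z_n,x$ equals that for $z_1,\ldots,z_n$ times $\pi(x)^{-1}\prod_i\langle\xi_i;x\rangle/\langle u_n;\xi_i\rangle$. Apply Proposition \ref{pieri:prp} with $u_{n+1}=tu_n$ in place of $u$; its parameters $\mathbf{a},\gamma$ then become those of the theorem. Comparing the coefficients of $S_\beta(\xi;\mathbf{t},u_{n+1})$ gives \eqref{branch} with
\[
R_{\lambda/\mu}(x)=\frac{C^n_\mu}{E\,C^{n+1}_\lambda\,\pi(x)}\,V_{\beta-\alpha}(s_0\rho_\alpha;\phi_{\mathbf{a}},b)\,U(\eta_K;\mathbf{a},\gamma),\qquad b=q^{1-m}\gamma .
\]

Next use Lemma \ref{adj:lem} with $\mathbf{c}=(s_0,t^n/\gamma)$ and with $b'$ as in the theorem, so that $\phi'=\psi$. The numbers $D^n_\mu:=\Delta_\alpha(\mathbf{c},b,tb')$ are finite and nonzero. Replacing $n$ by $n+1$ fixes $\mathbf{c}$ and sends $(b,tb')$ to $(tb,b')$. Therefore
\begin{equation}\label{almost}
R_{\lambda/\mu}(x)=\frac{h_0}{E}\,\frac{C^n_\mu/D^n_\mu}{C^{n+1}_\lambda/D^{n+1}_\lambda}\,\frac{V_\epsilon(\eta;\psi,b')\,U(\eta_K;\mathbf{a},\gamma)}{\pi(x)},
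\end{equation}
where $h_0/E$ does not depend on $\lambda$, $\mu$ or $x$.

To find the constants, set $x=t_0t^n$. Then $\psi=\phi_{\mathbf{a}'}$ with
\[
\mathbf{a}'=(s_0,\,t/s_1,\,t/s_2,\,t/s_3,\,a_4,\,t/a_5).
\]
Two reflections \eqref{flip} send $(\mathbf{a},\gamma)$ to $(\mathbf{a}',\gamma')$, where $\gamma'=1/(s_0t^{n+1})=q^{m-1}b'$. So Proposition \ref{sym:prp} and Lemma \ref{H:lem} give
\begin{equation}\label{total}
\sum_{\mu\preceq\lambda}V_\epsilon(\eta;\psi,b')\,U(\eta_K;\mathbf{a},\gamma)=\prod_{r=0}^{m-1}\phi_{\mathbf{a}'}(\gamma'q^{-r}).
\end{equation}
Here we used that the terms of $H1$ not corresponding to a partition $\alpha\subset n^m$ vanish. This follows from \eqref{vanish}, from $\psi(1/s_0)=0$, and from $b'\eta_m=t^{\beta_1-n-1}$.

On the other hand, setting $z_j=t_0t^{j-1}$ in \eqref{branch} gives $\sum_\mu R_{\lambda/\mu}(t_0t^n)=1$. Suppose that $C^n_\mu/D^n_\mu$ does not depend on $\mu$, as is trivially true for $n=0$. Then \eqref{total} shows that the first two fractions in \eqref{almost} have the product
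\[
\pi(t_0t^n)\Big/\prod_{r=0}^{m-1}\phi_{\mathbf{a}'}(\gamma'q^{-r}).
\]
This does not depend on $\lambda$, so the supposition holds for $n+1$, and hence for all $n$. Since
\[
\gamma'\mathbf{a}'=\Bigl(\frac1{t^{n+1}},\frac1{t_0t_1t^n},\frac1{t_0t_2t^n},\frac1{t_0t_3t^n},\frac{q}{ut_1t_2t_3t^n},\frac{ut_0t^n}{q}\Bigr),
\]
the constant equals the last product in \eqref{coef}. \qed

\section{Proof of the positive branching formula}\label{sec5}
\subsection{The identity}
Proposition \ref{sym:prp} persists at $p=0$, where $[z]=z^{-1/2}-z^{1/2}$. Take $\mathbf{a}=(\mathbf{s},\,x/(\gamma t_0),\,1/(x\gamma t_0))$ and put $M:=-t^{1/2}t_0\gamma$. We compute the limit of $M^{-d}U(\eta_K;\mathbf{a},\gamma)$ as $\gamma\to\infty$ in two ways.

First, $-A(z)g_{\gamma q^{-k}}(z)\sim MA_0(z)$, and
\[
\phi_{\mathbf{a}}(\gamma q^{-r})\sim M\gamma q^{-2r}\langle x;t_0q^r\rangle,\qquad\langle\gamma q^{1-k};z\rangle\sim\gamma q^{1-k}.
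\]
So the limit is, term by term, the sum in \eqref{old}.

Second, apply the reflection \eqref{flip} to $a_3=s_3$ and $a_4$. It replaces $\gamma$ by $\tilde\gamma=t_3x/(ts_0)$, which stays finite. Each term contains $d$ factors of the form $[tz/a_4,a_5z]$, and each of these is asymptotic to $M$. The limit is therefore \eqref{U} with $\gamma$ replaced by $\tilde\gamma$, and with $\phi_{\mathbf{a}}$ replaced by $\tilde\phi(z):=[s_0z,s_1z,s_2z,tz/s_3]$. As in Section \ref{sec3}, only admissible $\delta$ contribute. Writing out the brackets gives
\[
-\frac{\tilde\phi(z)\,g_{\tilde\gamma q^{-k}}(z)}{[z^2,tz^2]}=f_{e}(y,q^{-k}x)\qquad\text{for }z=(s_0y)^{e},\ e=\pm1,
\]
as well as
\[
\frac1{\langle\tilde\gamma q^{1-k};s_0y\rangle}=-s_0f_0(y,q^{-k}x),\qquad
\tilde\phi(\tilde\gamma q^{-r})=-\frac{x}{s_0q^r}\Bigl(1-\frac{t_3x}{tq^r}\Bigr)\prod_{l=0}^2\Bigl(1-\frac{t_lq^r}{x}\Bigr).
\]
Hence the term labeled by $\delta$ is $T_\delta(x)$. This proves part (a) of Theorem \ref{pos:thm}.

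\subsection{The signs}
Assume the hypotheses of part (b), and let $x\geq x_0$. If $\sigma>0$, the $t_l$ split into two pairs with positive products; so $\sigma<1$ in all cases. If $\omega>0$, it is a positive $t_l$ times a positive product of two others; so $\omega<x_0$ in all cases. Put $n_i:=n+1-\lambda_i'$. Then $0<y_i\leq1$, and $y_i\leq t$ if $n_i>0$. For admissible $\delta$, an entry $\delta_i=-1$ requires $n_i>0$.

\emph{Factors attached to one column.} With $y=y_i$ we have
\[
A_0(\eta_i)A_0(1/t\eta_i)=\frac{(1-ty)(1-\sigma y/t)\prod_{l<l'}(1-t_lt_{l'}y)}{(1-\sigma y^2/t)(1-\sigma y^2)^2(1-\sigma ty^2)}.
\]
All factors here and in $f_{\delta_i}(y_i,q^{-k}x)$ are positive, once complex conjugate factors are combined, with one possible exception:
\begin{equation}\label{exc}
\frac{1-\sigma y_i/t}{1-\sigma y_i^2/t}\qquad\text{when }n_i=0 .
\end{equation}
This quotient occurs in $T_\delta$ if $\delta_i=1$, and in $B_{\lambda/\mu}$ if $\epsilon_i=1$. The Pochhammer symbol in \eqref{T} is nonnegative. It is positive unless $k>0$ and $x=x_0$ equals one of the $t_l$.

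\emph{Factors attached to two columns $j<i$.} For real $z$,
\[
v(z)=q^{-1/2}\frac{1-qz}{1-z}>0\ \text{ if }z<1,\qquad v(1/z)=q^{1/2}\frac{1-z/q}{1-z}>0\ \text{ if }z<q .
\]
Put
\[
X:=\eta_i/\eta_j=q^{i-j}t^{n_i-n_j},\qquad Y:=\eta_i\eta_j=\sigma q^{i+j-2}t^{n_i+n_j-1}.
\]
For $i,j\in K$, let $(z,r)$ be either $(X,\delta_i-\delta_j)$ or $(Y,\delta_i+\delta_j)$. According as $r=2,1,0,-1,-2$, its contribution to $Z_\delta$ is
\[
v(z)v(1/tz),\qquad v(z),\qquad 1,\qquad v(1/z),\qquad v(1/z)v(z/t).
\]
We always have $X\leq q$. If $\delta_i<\delta_j$, admissibility forces $n_i>n_j$, so $X\leq qt$. Similarly $Y<qt^{n_i+n_j-1}$, and admissibility gives $n_i+n_j\geq-(\delta_i+\delta_j)$. Hence all these factors are positive, except possibly $v(Y)$ when $n_i=n_j=0$. The same bounds give the same conclusion for the factors $\zeta(z)$ and $\zeta(tz)$ in \eqref{B}.

\emph{The exceptional factors.} Let $n_i=0$. For all $j<i$ we then have $n_j=0$ and $0\leq\epsilon_j\leq\epsilon_i$. If $i\in K$, then also $j\in K$ and $0\leq\delta_j\leq\delta_i$. So the factors $v(\eta_i\eta_j)$, $j<i$, occur precisely when \eqref{exc} does, and then all of them occur. Since $y_j=q^{j-1}$ for $j\leq i$, the product telescopes:
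\[
\frac{1-\sigma y_i/t}{1-\sigma y_i^2/t}\prod_{j<i}v(\sigma y_iq^{j-1}/t)=q^{-(i-1)/2}>0 .
\]

After this cancellation no denominator vanishes, so \eqref{new} holds at the given parameter values. We have shown that $B_{\lambda/\mu}>0$ and $T_\delta(x)\geq0$, with strict inequality if $x>x_0$ or $k=0$. The filling $\delta=(1,\ldots,1)$ is admissible and has $k=0$, so $P_{\lambda/\mu}(x)>0$ for $x\geq x_0$. Finally, $P_{\lambda/\mu}(1/x)=P_{\lambda/\mu}(x)$, which completes the proof of Theorem \ref{pos:thm}. \qed

\end{document}
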